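# On canonical bases arising from wiring diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Coxeter graph of type $A$, $B$, $H$ or $I$. R.M. Green proved that the generalized Temperley–Lieb algebra $TL(X)$ embeds in an algebra of planar diagrams labelled by a Verlinde algebra, in such a way that each canonical basis element becomes a single diagram. We give a short proof that treats the four types together. It also identifies the diagram: draw a reduced word as a wiring, and label each strand by the number of times it crosses one fixed vertical line.

## Introduction

Our aim is to give a short, uniform proof of the main result of Green's paper [9], namely Theorem 4.2.4 and its companion Theorem 4.2.5. These realize the canonical basis [12] of a Hecke algebra quotient of type $A$, $B$, $H$ or $I$ as an explicit set of diagrams in one of Jones' planar algebras [13].

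The proof in [9] treats each type separately and, outside type $I$, translates earlier theorems. Type $A$ comes from [4, 12]. In types $B$ and $H$, faithfulness comes from the counting arguments of [6, 7]. The identification of the canonical basis in these types is the subject of [8], which classifies the letters whose deletion from a reduced word creates a loop, and constructs an intermediate basis. The later papers [10, 11] describe the canonical basis recursively for a larger class of Coxeter groups, but do not identify it with diagrams. We know of no other proof of the theorem.

Our argument has two steps. First we attach a diagram $D_w$ to each fully commutative element $w$ by counting crossings. The map $w\mapsto D_w$ is a covering with respect to Lusztig's strings, and each connected component of its target contains a point with exactly one preimage. It is therefore a bijection (Theorem 3.2.4). Second, a short induction shows that $D_w$ is the leading term of the standard basis element $\widetilde t_w$ (Proposition 4.1.2), and bar invariance finishes the proof. No enumeration, classification of fully commutative elements, or intermediate basis is needed. About $TL(X)$ we quote only the general facts in Proposition 1.1.1, none of which involves diagrams.

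Several ingredients are borrowed.

- Strings are due to Kazhdan and Lusztig [14, 15].
- Lemma 1.2.4 is a case of [11, Lemma 4.6], which rests on [16, Proposition 2.3]. Lemma 1.2.5 goes back to Fan [3, Lemma 4.3.1]; see also [10]. We include proofs of both.
- Restrictions on the turns of a wiring appear in [4] and [8, Lemma 3.1.7].
- Induction along strings is used to control lattices in [10, 11], and our coefficient comparison in §4.1 imitates a standard one from [14].
- Related methods prove faithfulness in affine type $C$, for the monomial basis, in [1, 2].

The contribution here is the crossing rule, the covering argument, and their combination with that induction.

## 1. Hecke algebra quotients

In §1 we fix notation and prove what we need about reduced words.

### 1.1 Definitions

Fix integers $n\ge1$ and $m\ge3$, and assume throughout that
$$m\le5\quad\text{or}\quad n\le2 .$$
Let $X$ be the path with vertices $s_1,\dots,s_n$, where $m(s_1,s_2)=m$ and all other bonds have label $3$. The values $m=3,4,5$ give types $A_n$, $B_n$, $H_n$ for arbitrary $n$, and $n=2$ gives $I_2(m)$. Let $W$ be the Coxeter group, and let $L(w)$ and $R(w)$ be the left and right descent sets of $w\in W$.

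A *braid* is an alternating word $sts\cdots$ of length $m(s,t)\ge3$. The set $W_c$ of *fully commutative* elements consists of those $w$ with no braid as a factor of any reduced word. By the Matsumoto–Tits theorem, the reduced words of such a $w$ differ only by commutations. So $s\in L(w)$ exactly when $s$ occurs and its first occurrence precedes every letter adjacent to $s$. In particular, $L(w)$ never contains two adjacent generators. If $I$ is a set of commuting generators, we write $w_I$ for their product.

Put $\mathcal A=\mathbb Z[v,v^{-1}]$, $\mathcal A^-=\mathbb Z[v^{-1}]$ and $\delta=v+v^{-1}$. Take the Hecke algebra of $W$ over $\mathcal A$, with $(T_s-v^2)(T_s+1)=0$. Its quotient by the ideal generated by the sums $\sum_{w\in\langle s,t\rangle}T_w$, for adjacent $s,t$, is $TL(X)$. Let $\widetilde t_w$ be the image of $v^{-\ell(w)}T_w$, and put $b_s=\widetilde t_s+v^{-1}$ and $b_i=b_{s_i}$.

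**Proposition 1.1.1.**

(i) [5, Theorem 6.2] *The elements $\widetilde t_w$ with $w\in W_c$ form an $\mathcal A$-basis of $TL(X)$.*

(ii) [12, Lemma 1.4, Theorem 2.3] *There is a ring involution of $TL(X)$ with $\bar v=v^{-1}$ and $\overline{b_s}=b_s$. For each $w\in W_c$ there is a unique bar-invariant element*
$$c_w\in\widetilde t_w+\sum_{y\in W_c}v^{-1}\mathcal A^-\,\widetilde t_y .$$
*These elements form a basis, the canonical basis.*

(iii) [10, Proposition 2.6] *The algebra $TL(X)$ is presented by the generators $b_s$ and the relations*

- *$b_s^2=\delta b_s$;*
- *$b_sb_t=b_tb_s$ if $m(s,t)=2$;*
- *$f_{m(s,t)}=0$ for each ordered adjacent pair $(s,t)$.*

*Here $f_0=0$, $f_1=b_t$ and $f_{k+1}=bf_k-f_{k-1}$, where $b=b_s$ for odd $k$ and $b=b_t$ for even $k$.* ∎

### 1.2 Fully commutative words

**Definition 1.2.1.** Fix a reduced word for $w\in W_c$. A *peak of level $i$* is a pair of consecutive occurrences of $s_i$ with no $s_{i+1}$ between them. An occurrence of $s_1$ is *enclosed* if it lies inside a peak of level $2$. The *core* of the word is the subword formed by all its letters $s_1$ and $s_2$.

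**Lemma 1.2.2.**

(i) *If $i\ge2$, there is an $s_{i-1}$ between any two occurrences of $s_i$.*

(ii) *There is no peak of level $1$. A peak of level $2$ contains exactly one $s_1$. A peak of level $i\ge3$ contains a peak of level $i-1$.*

(iii) *The core is alternating. Suppose that in a block of consecutive letters of the core, every $s_1$ other than the end letters is enclosed. Then the block has length less than $m$. In particular, if $m\le5$, an enclosed $s_1$ is the first or the last $s_1$ of the word.*

*Proof.* Between consecutive occurrences of $s$ there is a letter adjacent to $s$, because the word is reduced. If there is only one such letter $t$, then $m(s,t)>3$, since commutations produce a factor $sts$. This proves (ii).

For (i), take a counterexample with $i$ maximal and the two $s_i$ consecutive. There are at least two letters $s_{i+1}$ between them. These have no $s_i$ between them, which contradicts maximality.

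The core alternates by (i) and (ii). In a block as in (iii), the letters of the word lying between the first and last $s_2$ are either in the block or commute with both $s_1$ and $s_2$. An $s_1$ at an end of the block commutes with everything separating it from the neighbouring $s_2$. So commutations turn the block into a factor, which must be shorter than a braid. An enclosed $s_1$ that is neither first nor last gives such a block $s_1s_2s_1s_2s_1$. ∎

**Definition 1.2.3.** Let $s,t$ be adjacent, and let $x$ be the shortest element of $\langle s,t\rangle x$. The two sequences
$$tx,\ stx,\ tstx,\ \dots\qquad\text{and}\qquad sx,\ tsx,\ stsx,\ \dots,$$
each with $m(s,t)-1$ terms, are *left $\{s,t\}$-strings*. Right strings are defined symmetrically.

Each $w\in W_c$ with $s$ or $t$ in $L(w)$ lies in exactly one left $\{s,t\}$-string.

**Lemma 1.2.4.** *A string that meets $W_c$ is contained in $W_c$.*

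*Proof.* Removing the first letter of a word preserves full commutativity, so we need only move up a left string. Suppose that $w\in W_c$, $t\in L(w)$ and $sw\notin W_c$. Prefix $s$ to a reduced word for $w$. Commutations bring the result to the form $\alpha\beta\gamma$, with $\beta$ a braid.

The new $s$ lies in $\beta$, because $w\in W_c$. It precedes every letter adjacent to it, so it is the first letter of $\beta$, and $\alpha$ commutes with it. Thus the first $t$ is not in $\alpha$. Since $t\in L(w)$, this $t$ precedes the second $s$ of $\beta$, so $\beta=sts\cdots$. For the same reason, $\alpha$ commutes with $t$. Hence $sw$ begins with $\beta$, and $w$ is the last term of its string. ∎

**Lemma 1.2.5.** *If $w\in W_c$ is not of the form $w_I$, then some reduced word for $w$ begins or ends with two adjacent generators.*

*Proof.* This is clear if $n\le2$, so let $m\le5$. Suppose that no reduced word begins or ends in this way. Let $s_a,\dots,s_b$ be a maximal run of generators that occur in $w$.

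Choose $k\in[a,b]$ maximal such that the first occurrences of $s_k,s_{k-1},\dots,s_a$ appear in that order. Then $s_k\in L(w)$. If $k>a$, the first $s_{k-1}$ is preceded by no $s_{k-2}$ and, by Lemma 1.2.2(i), by only one $s_k$. So some reduced word begins with $s_ks_{k-1}$, a contradiction. Thus $s_a\in L(w)$, and symmetrically $s_a\in R(w)$.

In particular, if $s_1$ occurs, the core begins and ends with $s_1$. By Lemma 1.2.2(iii) no $s_1$ is enclosed, so by Lemma 1.2.2(ii) there are no peaks. That is, there is an $s_{i+1}$ between any two occurrences of $s_i$. Using this in place of Lemma 1.2.2(i), we can apply the previous paragraph to the other end of the run, and obtain $s_b\in L(w)\cap R(w)$.

Now $s_{b+1}$ does not occur, so $s_b$ occurs only once. As $s_b$ is both a left and a right descent, $s_{b-1}$ does not occur. Every run therefore consists of one generator occurring once, and $w$ has the form $w_I$. ∎

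## 2. Labelled diagrams

In §2 we recall the diagram algebra and define strings of diagrams. From now on $N=n+1$ and $r=m-1$.

### 2.1 The algebra $P(N,r)$

The Verlinde algebra $V_r$ is the commutative ring with $\mathbb Z$-basis $u_0=1,u_1,\dots,u_{r-1}$ and the truncated Clebsch–Gordan multiplication
$$u_iu_j=\sum_{k=0}^{\min(i,\,r-1-j)}u_{j-i+2k}\qquad(i\le j).$$
Let $\operatorname{tr}(a)$ be the coefficient of $u_0$ in $a$, and put $u_{-1}=u_r=0$. Then
$$u_1u_j=u_{j-1}+u_{j+1},\qquad u_{r-1}u_j=u_{r-1-j},\qquad \operatorname{tr}(u_ju_k)=\begin{cases}1&j=k,\\0&j\ne k.\end{cases}\tag{1}$$

**Definition 2.1.1.** Mark points at $x=1,\dots,N$ on the top and on the bottom of a box. A *diagram* is a pairing of these points by noncrossing edges, with each edge labelled by some $u_j$. The algebra $P(N,r)$ is the free $\mathcal A$-module on the diagrams. To form $DD'$, stack $D$ above $D'$, multiply the labels along each curve, expand linearly, and replace each loop with label $a$ by the scalar $\delta\operatorname{tr}(a)$.

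This is the algebra of [13, Example 2.2] and [9, Definition 2.4.5], and the diagrams are what [9] calls its canonical basis. We omit the orientations used there, which carry no information for $V_r$. Reflection in a horizontal line is an anti-automorphism. It converts each left-handed statement below into a right-handed one.

An edge is a *cup* if both its ends are on top, a *cap* if both are on the bottom, and *propagating* otherwise. It is *transitional* if its ends lie on opposite sides of the line $x=3/2$. It is *exposed* if it borders the region next to the west side of the box. A diagram is *exposed* if all its unexposed edges are labelled $u_0$. The exposed diagrams span the subalgebra $\mathcal D(N,r)$ of [9].

Let $E_i(u)$ be the diagram with a cup and a cap at $(i,i+1)$, both labelled $u$, and with all other edges vertical and labelled $u_0$. Put
$$E_{s_1}=E_1(u_1),\qquad E_{s_i}=E_i(u_0)\quad(i\ge2).$$
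For a set $I$ of commuting generators, the product $E_I=\prod_{s\in I}E_s$ is a diagram.

### 2.2 Strings of diagrams

**Definition 2.2.1.** We write $s\in L(D)$ if $D$ contains the cup of $E_s$, with the same label. Such a cup is a *descent cup*. The set $R(D)$ is defined in the same way using caps.

Let $\{s,t\}=\{s_i,s_{i+1}\}$. At most one of $s,t$ lies in $L(D)$. If one does, its cup occupies two of the top points $i,i+1,i+2$, and we call the edge at the remaining point the *third edge*. To *slide* the cup is to move it to the other position, labelled so that it is again a descent cup, and to reattach the third edge at the point left free.

The *left $\{s,t\}$-string* of $D$ is the following sequence of $m(s,t)-1$ diagrams containing $D$, in which neighbouring terms differ by a slide.

- If $i\ge2$, there are two terms, and the third edge has the same label in both.
- If $i=1$, the third edge is labelled $u_0,u_1,\dots,u_{m-2}$ in turn.

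All other labels stay fixed. Right strings are defined using caps. Two diagrams are *equivalent* if they are linked by a chain of left and right strings.

**Lemma 2.2.2.** *Let $D$ be a diagram and $s$ a generator.*

(i) *The product $E_sD$ is a combination of diagrams $D'$ with $s\in L(D')$. It equals $\delta D$ if $s\in L(D)$, and has integer coefficients otherwise.*

(ii) *If $t\in L(D)$ is adjacent to $s$, then $E_sD$ is the sum of the neighbours of $D$ in its left $\{s,t\}$-string.*

*Proof.* The cup of $E_s$ survives in the product. A loop forms only if $D$ has a cup in the same position. By (1), that loop contributes $\delta$ if the labels agree and $0$ otherwise. This proves (i).

In (ii), multiplication by $E_s$ slides the cup. It multiplies the label of the third edge by $u_1$ if $\{s,t\}=\{s_1,s_2\}$, and by $u_0$ otherwise. Now apply (1). ∎

### 2.3 Admissible diagrams

**Definition 2.3.1.** A diagram $D$ is *admissible* if

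(a) $D$ is exposed;

(b) an edge labelled $u_j$ is transitional exactly when $j$ is odd;

(c) either $D$ is the identity, or $L(D)$ and $R(D)$ are both nonempty.

Admissibility is constant along strings. Indeed, a slide does not affect the exposure of the edges other than the moving cup. Labels change only for $\{s_1,s_2\}$-strings. In that case the third edge is exposed, as is the cup when it is at $(1,2)$, and the index of the third edge changes by one as its end passes the line $x=3/2$. Finally, left slides do not alter caps, and right slides do not alter cups.

**Lemma 2.3.2.** *Let $D$ be an exposed diagram whose last $2k$ top points are joined in adjacent pairs, where $k\ge0$. If the other top points carry a cup, then they carry a descent cup or a cup at $(1,2)$.*

*Proof.* Suppose there is no cup at $(1,2)$. The edge at top point $1$ either propagates or encloses another cup. In both cases the points in question carry an unexposed cup. An innermost such cup joins adjacent points and is labelled $u_0$, so it is a descent cup. ∎

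**Proposition 2.3.3.** *Every admissible diagram is equivalent to some $E_I$.*

*Proof.* Let $D$ be admissible and not the identity. A descent cup can be slid to any position. When it is at $(2,3)$, moving along the $\{s_1,s_2\}$-string lets us give the edge at top point $1$ any label of the correct parity. So if $D$ has a descent cup at $(i,i+1)$ with $i\ge2$, we can *reset* that label and change nothing else: slide the cup to $(2,3)$, relabel, and slide it back.

Using left strings, arrange that the last $2k$ top points carry $k$ descent cups, with $k$ as large as possible. The other top points carry no descent cup, since we could slide it east and increase $k$. In particular $k\ge1$. If they carried any cup, they would carry one at $(1,2)$, by Lemma 2.3.2. Resetting its label to $u_1$ would make it a descent cup, again contradicting maximality. So there are no other cups.

Now treat the caps in the same way, using right strings; this leaves the cups unchanged. Any propagating edges are then vertical, and only the first is exposed. Reset its label to $u_0$. The result is $E_I$ with $I=\{s_n,s_{n-2},\dots,s_{n-2k+2}\}$. ∎

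## 3. Wirings

In §3 we construct a bijection from $W_c$ to the admissible diagrams.

### 3.1 Turns and crossings

**Definition 3.1.1.** Fix a reduced word for $w\in W_c$. Its *wiring* is a stack of layers, one for each letter, read from top to bottom. The layer of $s_i$ has an *upper arc* and a *lower arc*, each running from $x=i$ to $x=i+1$. These lie on either side of the horizontal *midline* of the layer. All other strands of the layer are vertical. The curves are not straightened.

A *crossing* is a point where a curve meets the line $x=3/2$. So there is one crossing on each arc of each letter $s_1$, and there are no others. The *weight* of a curve is its number of crossings. Commutations change neither the pairing of the boundary points nor the weights.

A *turn* is a vertical segment joining two arcs that lie on the same side of it. It is a *west turn* if the arcs lie to its east, and an *east turn* otherwise. A curve reverses its horizontal direction exactly at its turns, so the two kinds alternate along it.

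A west turn at $x=i$ comes from consecutive letters $s_i$ with no $s_{i-1}$ between them. By Lemma 1.2.2(i), **all west turns lie at $x=1$**. The east turns at $x=i+1$ correspond to the peaks of level $i$. The *upper* and *lower legs* of an east turn are the parts of the curve that run west from its upper and lower ends, as far as the next turn or the boundary.

**Lemma 3.1.2.** *For each east turn there is an enclosed $s_1$ whose midline lies below the whole upper leg and above the whole lower leg.*

*Proof.* Let the turn be at $x=i+1$. Lemma 1.2.2(ii) gives nested peaks of levels $i,i-1,\dots,2$, with an $s_1$ inside them. In the region $x\le i+1$, the midline of this $s_1$ meets the wiring only at $x=3,\dots,i+1$, in the east turns of these peaks. The legs stay in this region and pass through no turn, so they cannot meet the midline. ∎

**Proposition 3.1.3.**

(i) *A cup of weight at most $1$ has no turns.*

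(ii) *The wiring has no loops, and every edge has weight at most $m-2$.*

*Proof.* (i) A west turn accounts for two crossings, so the cup has none. If it had an east turn, the lower leg would therefore run to the top of the box, contrary to Lemma 3.1.2.

(ii) Let $\gamma$ be the part of a curve between two successive crossings. If $\gamma$ lies west of $x=3/2$, it joins the lower arc of one $s_1$ to the upper arc of the next. We say that it *spans* the $s_2$ between them.

If $\gamma$ lies east of $x=3/2$, it has exactly one turn. This is an east turn, and both its legs contain a crossing. We claim that the turn is at $x=3$. This is clear if $n\le2$. Otherwise $m\le5$, so the enclosed $s_1$ of Lemma 3.1.2 is the first or last $s_1$; by symmetry, say the first. The upper leg lies above its midline, so the crossing on that leg is on the upper arc of this $s_1$. Going east from there, the curve follows the lower arc of the preceding $s_2$ and turns at $x=3$, because the $s_1$ is enclosed. This proves the claim. Thus $\gamma$ joins the two arcs of an enclosed $s_1$, and we say that it *spans* that letter.

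In both cases $\gamma$ joins crossings that are neighbours on the line $x=3/2$, and the two cases never join the same pair. So the crossings along a curve proceed steadily upwards or steadily downwards. A loop would have a west turn, and hence crossings, so there are no loops.

If an edge has weight $c\ge2$, the letters it spans are $c-1$ consecutive letters of the core, and every $s_1$ among them is enclosed. Adding the next letter of the core at each end gives a block of length $c+1$ as in Lemma 1.2.2(iii). Hence $c\le m-2$. This also holds for $c\le1$, since $m\ge3$. ∎

### 3.2 The diagram $D_w$

By Proposition 3.1.3(ii), we may define a diagram $D_w$ by taking the wiring of $w$ and **labelling each edge of weight $j$ by $u_j$**. Note that $D_{w_I}=E_I$.

**Lemma 3.2.1.** *We have $L(D_w)=L(w)$ and $R(D_w)=R(w)$, and $D_w$ is admissible.*

*Proof.* Clearly $L(w)\subseteq L(D_w)$. Conversely, a descent cup at $(i,i+1)$ has weight at most $1$, so it has no turns. It is therefore the upper arc of a single $s_i$, joined to the top by vertical segments, and so $s_i\in L(w)$. The same argument applies to $R$.

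Condition (c) of Definition 2.3.1 follows. Condition (b) is the parity of the number of crossings. Condition (a) holds because an edge of positive weight reaches $x=1$. ∎

**Lemma 3.2.2.** *The map $w\mapsto D_w$ takes each string in $W_c$ bijectively onto a string of diagrams, and preserves neighbours.*

*Proof.* Let $w$ and $sw$ be successive terms of a left $\{s,t\}$-string, so that $t\in L(w)$. Adding a layer $s$ on top of the wiring slides the descent cup. It lengthens the third edge by the lower arc of $s$ and the old cup. So the weight of the third edge increases by $1$ if $\{s,t\}=\{s_1,s_2\}$, and is unchanged otherwise. No other edge changes.

This settles the case $\{s,t\}\neq\{s_1,s_2\}$. In the remaining case, all $m-1$ terms lie in $W_c$ by Lemma 1.2.4, and their third edges have weights $j,j+1,\dots,j+m-2$ for some $j\ge0$. Proposition 3.1.3(ii) forces $j=0$. ∎

**Lemma 3.2.3.** *If $D_w=E_I$, then $w=w_I$.*

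*Proof.* The weights add up to twice the number of letters $s_1$. So $s_1$ occurs at most once, and only if $s_1\in I$. If it occurs, it lies in $L(w)\cap R(w)$ by Lemma 3.2.1, and then $s_2$ does not occur. In either case there is no west turn and no enclosed $s_1$, hence no turn at all.

An edge therefore meets the line $x=i+\frac12$ once if this line separates its ends, and otherwise does not meet it. Each letter $s_i$ contributes two such intersections. So $s_i$ occurs once if $s_i\in I$, and does not occur otherwise. ∎

**Theorem 3.2.4.** *The map $w\mapsto D_w$ is a bijection from $W_c$ to the set of admissible diagrams.*

*Proof.* By Lemmas 3.2.1, 1.2.4 and 3.2.2, the preimage of a string of diagrams is a disjoint union of strings in $W_c$, each of which maps onto it bijectively. So equivalent diagrams have the same number of preimages. By Proposition 2.3.3 and Lemma 3.2.3, this number is $1$ for every admissible diagram. ∎

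## 4. Relationship with the canonical basis

In §4.1 we compute the leading term of $\widetilde t_w$ in the diagram algebra. The main results follow in §4.2.

### 4.1 Leading terms

**Lemma 4.1.1.** *There is an $\mathcal A$-algebra homomorphism $\rho:TL(X)\to P(N,r)$ with $\rho(b_s)=E_s$ for all $s$.*

*Proof.* We check the relations of Proposition 1.1.1(iii). The commutation relations are clear, and $E_s^2=\delta E_s$ by Lemma 2.2.2(i). For adjacent $s,t$, the third edge of $E_t$ is labelled $u_0$, so $E_t$ is at one end of its left $\{s,t\}$-string. By Lemma 2.2.2(ii), the recursion for $f_1,\dots,f_{m(s,t)-1}$ runs through the terms of this string and then gives $f_{m(s,t)}=0$. ∎

Let $\mathcal M$ be the $\mathcal A^-$-span of all diagrams, and put $\tau_w=\rho(\widetilde t_w)$.

**Proposition 4.1.2.** *For every $w\in W_c$ we have $\tau_w\in D_w+v^{-1}\mathcal M$.*

*Proof.* We use induction on $\ell(w)$. If $w=w_I$, then
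$$\tau_w=\prod_{s\in I}(E_s-v^{-1})\in E_I+v^{-1}\mathcal M .$$
Otherwise, by Lemma 1.2.5 and symmetry, we may assume that $w=stx$ is a reduced product with $s,t$ adjacent. Put $y=tx$. Let $\varepsilon=1$ if $s\in L(x)$, and $\varepsilon=0$ otherwise.

The neighbours of $y$ in its left $\{s,t\}$-string are $w$ and, if $\varepsilon=1$, also $x$. So Lemmas 2.2.2(ii) and 3.2.2 give
$$E_sD_y=D_w+\varepsilon D_x.\tag{2}$$

Write $\tau_y=\tau'+\tau''$, where $\tau'$ involves only diagrams $D$ with $s\in L(D)$, and $\tau''$ involves only the others. Since $s\notin L(D_y)$, the inductive hypothesis for $y$ gives
$$\tau''\in D_y+v^{-1}\mathcal M .$$

Next, $\tau_y=E_t\tau_x-v^{-1}\tau_x$. Every diagram occurring in $E_t\tau_x$ has $t$ as a left descent, and so does not have $s$. Thus $\tau'$ comes entirely from $-v^{-1}\tau_x$. The inductive hypothesis for $x$ and the equality $L(D_x)=L(x)$ give
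$$\tau'\in-\varepsilon v^{-1}D_x+v^{-2}\mathcal M .$$

By Lemma 2.2.2(i), $E_s$ acts on $\tau'$ as $\delta$, and sends each diagram occurring in $\tau''$ into $\mathcal M$. Therefore, modulo $v^{-1}\mathcal M$,
$$\tau_w=(E_s-v^{-1})\tau_y=v\tau'+(E_s-v^{-1})\tau''\equiv-\varepsilon D_x+E_sD_y .$$
By (2), the right-hand side is $D_w$. ∎

### 4.2 Main results

Following [9, §3.1], a *sub-tabular algebra* is a subalgebra of a tabular algebra that is spanned by part of the tabular basis. The next theorem contains [9, Theorem 4.2.5].

**Theorem 4.2.1.** *Let $X$ be of type $A_n$, $B_n$, $H_n$ or $I_2(m)$, with $m\geq3$ as in §1.1. There is a monomorphism of $\mathcal A$-algebras*
$$\rho:TL(X)\to P(n+1,m-1),\qquad \rho(b_1)=E_1(u_1),\qquad\rho(b_i)=E_i(u_0)\quad(i>1).$$
*It satisfies $\rho(c_w)=D_w$ for all $w\in W_c$. It therefore maps the canonical basis bijectively onto the admissible diagrams, all of which lie in $\mathcal D(n+1,m-1)$. In particular, $TL(X)$ with its canonical basis is sub-tabular.*

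*Proof.* The structure constants of $P(N,r)$ lie in $\mathbb Z[\delta]$. So $P(N,r)$ has a ring involution that inverts $v$ and fixes every diagram. The map $\rho$ intertwines the two involutions, as it does so on $v$ and on each $b_s$. Hence $\rho(c_w)-D_w$ is bar-invariant. By Propositions 1.1.1(ii) and 4.1.2 it also lies in $v^{-1}\mathcal M$, so it is zero. By Theorem 3.2.4, $\rho$ is injective and has the stated image.

For the last assertion, we check that the diagrams satisfy the tabular axioms (A1)–(A3) of [9, Definition 3.1.1]. Order the possible numbers $\lambda$ of propagating edges in the usual way. A diagram can be written uniquely as $C^b_{S,T}$, where $S$ and $T$ are its labelled top and bottom halves, and $b$ is the basis element of $V_r^{\otimes\lambda}$ recording the propagating labels. This tensor power is a normalized table algebra with trivial involution, since the structure constants $\operatorname{tr}(u_iu_ju_k)$ are nonnegative integers symmetric in $i,j,k$.

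The identity is a diagram, which gives (A1). Reflection interchanges $S$ and $T$, which gives (A2). Multiplication on the left by a diagram either lowers $\lambda$, or keeps $T$, replaces $S$ by a combination of top halves, and multiplies $b$ by elements of $\mathcal A\otimes V_r^{\otimes\lambda}$. All of this is independent of $b$ and $T$, which is (A3). ∎

**Example 4.2.2.** In type $H_3$, let $w=s_1s_3s_2s_1s_2s_3$. The wiring has cups at $(1,2)$ and $(3,4)$ of weights $1$ and $0$, and caps at $(1,2)$ and $(3,4)$ of weights $3$ and $0$. Since $u_1^3=u_3+2u_1$, the theorem gives $c_w=b_1b_3b_2b_1b_2b_3-2b_1b_3$.

To recover [9, Theorem 4.2.4], it remains only to change the normalization. As in [9], let $\omega$ be the linear map that multiplies the label of every transitional edge by $u_{r-1}$. By (1), it is an involution that permutes the diagrams. It preserves exposed diagrams, because transitional edges are exposed. It is also an algebra automorphism. Indeed, $u_{r-1}^2=1$, and a curve in a product contains an odd number of transitional edges of the factors exactly when it is itself a transitional edge.

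**Theorem 4.2.3.** *Each of the following maps is a monomorphism that takes the canonical basis onto the diagrams listed. Each sends $b_i$ to $E_i(u_0)$ for $i>1$.*

(i) *The map $\rho_A=\omega\rho:TL(A_n)\to P(n+1,2)$, with $b_1\mapsto E_1(u_0)$. The diagrams are those with all labels $u_0$, so the image is the ordinary Temperley–Lieb algebra on $n+1$ strands.*

(ii) *The map $\rho_B=\rho:TL(B_n)\to P(n+1,3)$, with $b_1\mapsto E_1(u_1)$. The diagrams are the exposed ones that satisfy one of the following conditions:*

- *the two points at $x=1$ are joined by an edge labelled $u_0$;*
- *they are joined by an edge labelled $u_2$, and there is a cup;*
- *they are not joined, and the edges labelled $u_1$ are exactly the two edges at these points.*

(iii) *The map $\rho_H=\omega\rho:TL(H_n)\to P(n+1,4)$, with $b_1\mapsto E_1(u_2)$. The diagrams are the identity and the exposed diagrams with labels in $\{u_0,u_2\}$ that satisfy both of the following conditions:*

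- *there is a cup at $(1,2)$ labelled $u_2$, or a cup at some $(i,i+1)$ with $i>1$ labelled $u_0$;*
- *the same holds for caps.*

(iv) *The map $\rho_I=\rho:TL(I_2(m))\to P(3,m-1)$, with $b_1\mapsto E_1(u_1)$. The diagrams are the identity and the exposed diagrams with one propagating edge that satisfy both of the following conditions:*

- *the cup and the cap are each labelled $u_1$ if transitional, and $u_0$ otherwise;*
- *the propagating edge has odd index exactly when it is transitional.*

*Proof.* By Theorem 4.2.1, we need only unwind Definition 2.3.1. Note that if $m\le4$, condition (b) makes any cup at $(1,2)$ a descent cup. By Lemma 2.3.2 and its analogue for caps, (c) then follows from (a) and (b) for every diagram that has a cup.

(i) Condition (b) determines the labels, and (a) and (c) follow. The map $\omega$ turns every label into $u_0$.

(ii) Condition (b) says that the edges labelled $u_1$ are the transitional ones. If the two points at $x=1$ are joined, no other edge is exposed. So (c) excludes only the diagram with no cup whose first edge is labelled $u_2$.

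(iii) On transitional edges, $\omega$ changes $u_1$ to $u_2$ and $u_3$ to $u_0$. It therefore turns (b) into the restriction on labels, and (c) into the conditions on cups and caps.

(iv) By (c), an admissible diagram other than the identity has one cup and one cap, and both are descents. Condition (b) is then a condition on the propagating edge alone. ∎

**Remark 4.2.4.** The lists in (ii)–(iv) are the $B$-, $H$- and $I$-admissible elements of [9, Definition 4.2.3]. The clauses given there for types $H$ and $I$ must be imposed simultaneously, in agreement with [8, Definition 2.1.1] and with the count of $2r+1$ elements in [9]. The value $m=2$, nominally allowed in [9, Theorem 4.2.4(iv)], must be omitted, because $V_1$ has no basis element $u_1$.
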